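\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf An Elementary Proof of Superdiffusivity\\[1ex]
for the 1D Lattice KPZ Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5cm}
\textbf{Abstract.} Sasamoto and Spohn bounded the Laplace transformed current
correlation of the lattice Kardar-Parisi-Zhang equation between multiples of
$\zeta^{-1/4}$ and $\zeta^{-1/2}$. We derive their theorem from the energy
inequality and three applications of a telescoping inequality on $\mathbb{Z}$.
No truncated resolvent, variational formula, test function, or Green function
is needed. The resulting bounds hold for all $\zeta>0$ and all couplings, and
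the constant in the lower bound is slightly improved.
\end{titlepage}

\section{Introduction}

In one dimension, a conserved field with a nonlinear average current is
expected to relax faster than by diffusion. The standard example is the slope
of a growing surface, for which the theory of Kardar, Parisi, and Zhang
\cite{KPZ} predicts that the variance of the stationary two-point function
grows as $t^{4/3}$. This order has been proved for the asymmetric simple
exclusion process (ASEP) \cite{BS} and for the continuum KPZ equation
\cite{BQS}, in both cases through couplings of exclusion processes. For models
without such structure one turns to the resolvent of the generator, which
gives weaker bounds but still excludes diffusion.

One such model is the lattice KPZ equation \cite{KS,SS},
\begin{equation}\label{1.1}
\begin{split}
\frac{d}{dt}u_j&=w_j-w_{j-1}+\sqrt{D_0}\,(\xi_j-\xi_{j-1})\,,\quad j\in\mathbb{Z}\,,\\
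w_j&=\tfrac16\lambda_0(u_j^2+u_ju_{j+1}+u_{j+1}^2)+\nu_0(u_{j+1}-u_j)\,,
\end{split}
\end{equation}
driven by independent white noises $\xi_j$. It preserves the product of
centered Gaussians of variance $\chi=D_0/2\nu_0$. For the corresponding
stationary process set
$\mathrm{Var}(t)=\chi^{-1}\sum_j j^2\,\mathbb{E}(u_j(t)u_0(0))$. Sasamoto and
Spohn \cite{SS} represent the generator by a bosonic hamiltonian $H$ with
coupling constant $\lambda=\lambda_0\sqrt{\chi}/6\nu_0$, and the total current
by a two-particle vector $g$. Their Green-Kubo formula takes the form
\begin{equation}\label{1.2}
\int_0^\infty\mathrm{d}t\,\mathrm{e}^{-\zeta\nu_0t}\,\mathrm{Var}(t)
=\frac{2}{\nu_0\zeta^2}\big(1+18\lambda^2b(\zeta)\big)\,,\quad
b(\zeta)=\langle g,(\zeta+H)^{-1}g\rangle\,.
\end{equation}
Their main result, \cite[Theorem 5.1]{SS}, states that for $\lambda>0$ and
$\zeta\to0$
\begin{equation}\label{1.3}
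\lambda^{-1}2^{-5/4}3^{-3/2}\zeta^{-1/4}\leq b(\zeta)\leq 2^{-3/2}\zeta^{-1/2}\,.
\end{equation}
The purpose of this note is a short proof of (\ref{1.3}), starting from the
definitions of $H$ and $g$. Formula (\ref{1.2}) serves only to interpret the
result.

The proof in \cite{SS} follows the method which Landim, Quastel, Salmhofer,
and Yau \cite{LQSY} introduced for the ASEP. Truncating $H$ at two and at three
particles gives an upper and a lower bound on $b(\zeta)$. One eliminates the
three-particle sector, bounds the resulting integral operator by a multiplier
in momentum space, and evaluates the integrals asymptotically. Alternatively,
one inserts a test function in a variational formula for the resolvent. This
route is also taken in \cite{LQSY}, and has been used for Brownian polymers
\cite{TTV} and for an anharmonic chain with noise \cite{BG}. Both routes
require an estimate of the free resolvent in the sector with one extra particle.

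We owe to \cite{LQSY} the insight that two and three particles suffice, and our
argument can be viewed as dual to their degree three bound. The simplification
comes from estimating the solution of $(\zeta+H)f=g$ itself, in position space.
The two-particle component of this equation is a continuity equation on
$\mathbb{Z}$, with a source of total strength one and absorption at rate
$\zeta$. For small $\zeta$ the source can be absorbed only if the density or
the flux has a large $\ell_2$ norm. Both norms are controlled by $b(\zeta)$,
which therefore has to be large. The upper bound, the estimate of the flux, and
the lower bound all follow by telescoping a square, i.e.\ from the discrete
form of the classical Agmon inequality.

In Section \ref{sec2} we write out $H$ and $g$. Section \ref{sec3} proves the
energy inequality and, with it, the existence of $(\zeta+H)^{-1}$, which is not
discussed in \cite{SS}. The bounds are established in Section \ref{sec4}.

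\section{The hamiltonian at zero total momentum}\label{sec2}

In terms of bosonic operators with $[a_i,a_j^\ast]=\delta_{ij}$, the
hamiltonian of \cite{SS} is $H=H_0+\lambda(A^\ast-A)$, where
\begin{equation}\label{2.1}
\begin{split}
H_0&=\sum_{j\in\mathbb{Z}}(a_{j+1}-a_j)^\ast(a_{j+1}-a_j)\,,\\
A&=\sum_{j\in\mathbb{Z}}(a_{j+1}-a_j)^\ast(a_j^2+a_ja_{j+1}+a_{j+1}^2)\,.
\end{split}
\end{equation}
Upon expanding $A$ the terms $a_j^\ast a_j^2$ cancel, and the four remaining
terms are those listed in \cite{SS}. We allow any $\lambda\in\mathbb{R}$.

The matrix element $b(\zeta)$ refers to the fiber of Fock space with total
momentum zero. In position space, its $n$-particle sector $\mathfrak{F}_n(0)$
consists of the symmetric functions on $\mathbb{Z}^n$ which are invariant under
a common shift of all arguments and satisfy
\begin{equation}\label{2.2}
\|f_n\|^2=\sum_{x_1,\ldots,x_{n-1}\in\mathbb{Z}}|f_n(x_1,\ldots,x_{n-1},0)|^2<\infty\,.
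\end{equation}
By Parseval's identity this equals
$\int_{\mathbb{T}^n}\mathrm{d}\underline{k}\,\delta(k_1+\ldots+k_n)|\hat f_n(\underline{k})|^2$,
the expression used in \cite{SS}. It is the $\ell_2$ norm on $\mathbb{Z}^n$
modulo common shifts, so it is unchanged when the arguments are permuted or one
of them is shifted. We use it also for nonsymmetric functions. The current
vector $g$, denoted by $\hat g^0$ in \cite{SS}, has only a two-particle
component,
\begin{equation}\label{2.3}
g_2(x_1,x_2)=w(x_1-x_2)\,,\quad w(0)=\tfrac23\,,\quad w(\pm1)=\tfrac16\,,
\end{equation}
with $w(x)=0$ for $|x|\geq2$. Thus $\hat w(k)=\frac13(2+\cos(2\pi k))$. Since
$H$ and $g$ are real, we work with real functions throughout.

For $\underline{y}\in\mathbb{Z}^{n-1}$ define
\begin{align}
\nabla f_n(x,\underline{y})&=f_n(x+1,\underline{y})-f_n(x,\underline{y})\,,\nonumber\\
Tf_{n+1}(x,\underline{y})&=f_{n+1}(x,x,\underline{y})+f_{n+1}(x,x+1,\underline{y})
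+f_{n+1}(x+1,x+1,\underline{y})\,.\label{2.4}
\end{align}
Each term in (\ref{2.4}) is a restriction of $f_{n+1}$, hence
$\|Tf_{n+1}\|\leq3\|f_{n+1}\|$. According to (\ref{2.1}), $-H_0$ acts as the
lattice Laplacian on $\mathbb{Z}^n$, and
\begin{equation}\label{2.5}
Af_{n+1}(x_1,\ldots,x_n)=\sqrt{n+1}\sum_{\ell=1}^n
\big(Tf_{n+1}(x_\ell-1,\underline{x}^\ell)-Tf_{n+1}(x_\ell,\underline{x}^\ell)\big)\,,
\end{equation}
where $\underline{x}^\ell$ lists the arguments other than $x_\ell$. So $A$ is
bounded from $\mathfrak{F}_{n+1}(0)$ to $\mathfrak{F}_n(0)$. Of $A^\ast$ we use
only that it is the adjoint map. Symmetry and summation by parts give
\begin{equation}\label{2.6}
\langle f_n,H_0f_n\rangle=n\|\nabla f_n\|^2\,,\quad
\langle f_n,Af_{n+1}\rangle=n\sqrt{n+1}\,\langle\nabla f_n,Tf_{n+1}\rangle\,.
\end{equation}

By shift invariance $Tf_2$ is constant. Hence $Af_2=0$, and $A^\ast f_1=0$ by
duality. The one-particle sector therefore decouples, and we work on
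$\mathcal{H}=\bigoplus_{n\geq2}\mathfrak{F}_n(0)$. For $f\in\mathcal{H}$ we set
$f_1=0$ and
\begin{equation}\label{2.7}
(Hf)_n=H_0f_n+\lambda A^\ast f_{n-1}-\lambda Af_{n+1}\,,\quad n\geq2\,.
\end{equation}
The domain of $H$ consists of all $f\in\mathcal{H}$ for which
$Hf\in\mathcal{H}$.

\section{The energy inequality}\label{sec3}

Let $\zeta>0$ and let $f,h\in\mathcal{H}$ satisfy $(\zeta+H)f=h$. We claim that
\begin{equation}\label{3.1}
\sum_{n\geq2}e_n\leq\langle f,h\rangle\,,\quad\text{where}\quad
e_n=\zeta\|f_n\|^2+n\|\nabla f_n\|^2\,.
\end{equation}
Formally this is the antisymmetry of $A^\ast-A$. Since $A$ is unbounded on
$\mathcal{H}$, one has to exclude a contribution from $n=\infty$. We do so in
the spirit of Carleman's criterion for Jacobi matrices and of the graded sector
condition \cite{SVY}.

Take the scalar product of the $m$-th component of the equation with $f_m$ and
sum over $m\leq n$. All terms containing $\lambda$ cancel except for the last
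one. By (\ref{2.6}),
\begin{equation}\label{3.2}
\sum_{m=2}^n\big(e_m-\langle f_m,h_m\rangle\big)=\lambda\langle f_n,Af_{n+1}\rangle
\leq3|\lambda|(n+1)\sqrt{e_n}\,\|f_{n+1}\|\,.
\end{equation}
If (\ref{3.1}) fails, choose $c$ with $\langle f,h\rangle<c<\sum_ne_n$ and set
$y_n=e_2+\ldots+e_n-c$. For all large $n$ one has $0<y_{n-1}\leq y_n$, and
$y_n$ is at most the left side of (\ref{3.2}). Dividing by $(n+1)y_n$ and using
$e_n=y_n-y_{n-1}$,
\begin{equation}\label{3.3}
\frac{1}{n+1}\leq3|\lambda|\,\|f_{n+1}\|\frac{\sqrt{e_n}}{y_n}
\leq9\lambda^2\|f_{n+1}\|^2+\frac{1}{y_{n-1}}-\frac{1}{y_n}\,.
\end{equation}
The right side is summable and the left side is not. This proves (\ref{3.1}).

It follows that the resolvent is well defined. By (\ref{3.1}),
$\zeta\|f\|\leq\|(\zeta+H)f\|$, so $\zeta+H$ is injective for every $\lambda$.
Let $\mathcal{D}$ be the set of vectors with finitely many nonzero components.
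A vector orthogonal to $(\zeta+H)\mathcal{D}$ solves the homogeneous equation
with coupling $-\lambda$, and thus vanishes. Hence every $h\in\mathcal{H}$ is a
limit of vectors $(\zeta+H)f^{(k)}$ with $f^{(k)}\in\mathcal{D}$. By the same
norm bound the $f^{(k)}$ converge, and by (\ref{2.7}) their limit solves
$(\zeta+H)f=h$. So $\zeta+H$ is bijective. The argument also shows that $H$ is
the closure of its restriction to $\mathcal{D}$, which leaves no ambiguity in
the choice of domain.

\section{Two-particle flux and bounds}\label{sec4}

From now on $f=(\zeta+H)^{-1}g$. Of (\ref{3.1}) we retain only
\begin{equation}\label{4.1}
e_2+e_3\leq b(\zeta)\,.
\end{equation}
Introduce two functions in $\ell_2(\mathbb{Z})$,
\[
\phi(x)=f_2(x,0)\,,\quad\tau(x)=Tf_3(x,0)\,.
\]
Shift invariance and (\ref{2.5}) yield
\begin{align*}
H_0f_2(x,0)&=-2\big(\nabla\phi(x)-\nabla\phi(x-1)\big)\,,\\
Af_3(x,0)&=\sqrt3\,\big(\tau(x-1)-\tau(x)+\tau(-x-1)-\tau(-x)\big)\,.
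\end{align*}
Therefore the two-particle equation $(\zeta+H_0)f_2-\lambda Af_3=g_2$ is the
continuity equation
\begin{equation}\label{4.2}
q(x)-q(x-1)=w(x)-\zeta\phi(x)
\end{equation}
for the flux
\begin{equation}\label{4.3}
q(x)=-2\nabla\phi(x)+\sqrt3\,\lambda\big(\tau(x)-\tau(-x-1)\big)\,.
\end{equation}

Next we record Agmon's inequality in the form needed. Let
$v\in\ell_2(\mathbb{Z})$ and let $r\leq s$ be integers. The differences
$v(x+1)^2-v(x)^2=(v(x+1)+v(x))\nabla v(x)$ sum to $v(r)^2$ over $x<r$ and to
$-v(s)^2$ over $x\geq s$. By the Schwarz inequality,
\begin{equation}\label{4.4}
v(r)^2+v(s)^2\leq2\|v\|\Big(\sum_{x\notin[r,s)}|\nabla v(x)|^2\Big)^{1/2}\,.
\end{equation}
For $r=s$ this gives $\sup_xv(x)^2\leq\|v\|\|\nabla v\|$. We apply it in the
first argument of $f_n$ and sum over the other free arguments, using Schwarz
again. Then
\begin{equation}\label{4.5}
\sum_{\underline{y}\in\mathbb{Z}^{n-2}}\sup_xf_n(x,\underline{y},0)^2
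\leq\|f_n\|\|\nabla f_n\|\leq(4n\zeta)^{-1/2}e_n\,,
\end{equation}
the last step being the inequality between geometric and arithmetic mean. For
$n=2$ the sum over $\underline{y}$ is absent.

\begin{theorem}\label{t1}
For all $\lambda\in\mathbb{R}$ and $\zeta>0$,
\begin{equation}\label{4.6}
2^{-3/2}\,\frac{1-3\zeta^{1/2}}{\zeta^{1/2}+3^{5/4}|\lambda|\zeta^{1/4}}
\leq\langle g,(\zeta+H)^{-1}g\rangle\leq2^{-3/2}\zeta^{-1/2}\,.
\end{equation}
\end{theorem}
For $\lambda>0$ and $\zeta\to0$, the ratio of this lower bound to the one in
(\ref{1.3}) tends to $(3/2)^{1/4}>1$. Hence (\ref{1.3}) holds, with its
constants, for all sufficiently small $\zeta$.\medskip

\begin{proof}
\textit{Upper bound}: We abbreviate $b=b(\zeta)=\sum_xw(x)\phi(x)$. Since $w$
is a probability distribution, $b\leq\|\phi\|_\infty$. By (\ref{4.5}) with
$n=2$ and (\ref{4.1}),
$\|\phi\|_\infty^2\leq(8\zeta)^{-1/2}b\leq(8\zeta)^{-1/2}\|\phi\|_\infty$. Thus
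\begin{equation}\label{4.7}
b\leq\|\phi\|_\infty\leq(8\zeta)^{-1/2}\,.
\end{equation}

\noindent\textit{Lower bound}: Summing (\ref{4.2}) over $|x|\leq1$ gives
$q(1)-q(-2)=1-\sigma$, where $\sigma=\zeta\sum_{|x|\leq1}\phi(x)$. By
(\ref{4.7}), $2\sigma\leq3\zeta^{1/2}$. For $x\notin[-2,1)$, Eq.~(\ref{4.2})
says that $\nabla q(x)=-\zeta\phi(x+1)$. Applying (\ref{4.4}) to $q$ we obtain
\begin{equation}\label{4.8}
1-3\zeta^{1/2}\leq(1-\sigma)^2\leq2\big(q(-2)^2+q(1)^2\big)\leq4\zeta\|\phi\|\|q\|\,.
\end{equation}
It remains to bound the flux. In each of the three terms of
\[
\tau(x)=f_3(x,x,0)+f_3(x,x+1,0)+f_3(x+1,x+1,0)
\]
the second argument runs once through $\mathbb{Z}$. So (\ref{4.5}) with $n=3$
gives $\|\tau\|\leq3(12\zeta)^{-1/4}\sqrt{e_3}$. Moreover
$\|\phi\|\leq\zeta^{-1/2}\sqrt{e_2}$ and
$\|\phi\|\|\nabla\phi\|\leq(8\zeta)^{-1/2}e_2$. Hence, by (\ref{4.3}),
\begin{align}
4\zeta\|\phi\|\|q\|
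&\leq8\zeta\|\phi\|\|\nabla\phi\|+8\sqrt3\,|\lambda|\zeta\|\phi\|\|\tau\|\nonumber\\
&\leq2^{3/2}\big(\zeta^{1/2}e_2+3^{5/4}|\lambda|\zeta^{1/4}\cdot2\sqrt{e_2e_3}\,\big)\,.\label{4.9}
\end{align}
By (\ref{4.1}), both $e_2$ and $2\sqrt{e_2e_3}$ are at most $b$. Inserting
(\ref{4.9}) in (\ref{4.8}) gives the lower bound.
\end{proof}\medskip

Through (\ref{1.2}), Theorem \ref{t1} places $\mathrm{Var}(t)$ between
$t^{5/4}$ and $t^{3/2}$ in the sense of Laplace transforms, for every
$\lambda\neq0$. Because the dependence on $\lambda$ is explicit, it also covers
weak coupling. In the regime $\lambda^4\ll\zeta\ll1$ the two sides of
(\ref{4.6}) agree to leading order, so that
$b(\zeta)\cong2^{-3/2}\zeta^{-1/2}$. At fixed $\lambda\neq0$, KPZ scaling
predicts the order $\zeta^{-1/3}$, which is reached neither in \cite{SS} nor
here.

\end{document}
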